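# Onset of the Hatano–Nelson Transition from a Minimum Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where the de-pinning transition of the one-dimensional Hatano–Nelson model begins. For every site distribution with a nonnegative Fourier transform, Gaussian disorder included, we prove that it begins at the band centre and nowhere else, at every disorder strength. When the Fourier transform is decreasing, the critical field increases strictly with the disorder. For the box distribution we prove the band-centre statement at weak and at strong disorder. At all strengths we give it exact conditions for the critical points on the imaginary axis. The proofs rest on two extremum principles for the Lyapunov exponent, which replace the approximate addition law for free random variables.

**1.** Hatano and Nelson [1] described flux lines that are pulled off columnar defects by a transverse field $h$ in terms of a non-hermitean tight-binding model. Pinned states have real eigenvalues and de-pinned states have complex ones. Janik, Nowak, Papp and Zahed [2] treated the one-dimensional model with the addition law for free random variables. They obtained conditions for the end-points of the complex spectrum and for the critical field, placing the onset at the band centre. As they point out, their scheme is approximate: it fails from the eighth moment on.

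The exact limiting spectrum was found soon afterwards [3–5]. Its complex part is a level curve of the Lyapunov exponent $\gamma$ of the hermitean chain, and the critical field is the minimum of $\gamma$ over all energies. The exponent is explicit for Cauchy disorder [4–6]. Its asymptotics are known at weak [7–9] and at strong [10] disorder, and there are general computable bounds [11]. These results do not say where the minimum lies at a given finite disorder, nor whether it grows with the disorder. To our knowledge both questions have remained open even for a Gaussian potential.

In this letter we answer them for a wide class of distributions. Section 2 defines the model and states the results. In section 3 we derive the extremum principles, and in section 4 we show what the addition law leaves out. Section 5 treats the critical points on the imaginary axis. In section 6 we locate the onset and compare different disorders, and in section 7 we return to the box distribution.

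**2.** We consider a ring of $N$ sites with

$$(H\psi)_n=e^{h}\psi_{n-1}+e^{-h}\psi_{n+1}+V_n\psi_n ,\qquad h\ge 0, \tag{1}$$

which is the model of [2] with $|t|=2$. The $V_n$ are real, independent and identically distributed, with a bounded density and $\mathbb E\log(1+|V|)<\infty$. We write $\varphi(k)=\mathbb E\,e^{ikV}$. The box distribution used in [2] is uniform on $(-\Delta,\Delta)$ and has $\varphi=\sin(\Delta k)/\Delta k$.

Let $\mathcal N$ be the integrated density of states at $h=0$. The Lyapunov exponent of that chain obeys the Thouless formula

$$\gamma(z)=\int\log|z-\lambda|\,d\mathcal N(\lambda),\qquad z=E+iy. \tag{2}$$

It is continuous and strictly increasing in $y\geq0$. Goldsheid and Khoruzhenko [5] proved that the eigenvalue distribution of (1) converges almost surely as $N\to\infty$. The limit is $d\mathcal N$ on the real set $\{\gamma>h\}$, together with a measure carried by the curve $\gamma(z)=h$. All statements below concern this limit.

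A complex part therefore exists exactly when $h$ exceeds

$$h_*=\min_{E\in\mathbb R}\gamma(E).$$

A gap opens around the origin at $h_0=\gamma(0)$, which is the field called $h_c^{(1)}$ in [2]. For $h>h_0$ the curve crosses the imaginary axis at the height $y_{\max}$ given by $\gamma(iy_{\max})=h$.

We shall prove the following.

(i) *If $\varphi\ge0$, then for each $y\ge 0$ there is $c>0$ such that $\gamma(E+iy)\ge\gamma(iy)+c\min(E^2,1)$ for all $E$. In particular $h_*=h_0$, and the minimum is attained only at $E=0$.*

(ii) *If $|\varphi_V|\le\varphi_W$, then $\gamma_V(E+iy)\ge\gamma_W(iy)$ for all $E$ and $y\ge0$. If $\varphi_V$ is real and nonincreasing on $k>0$, the critical field of $\lambda V$ is strictly increasing in $\lambda>0$. For Gaussian disorder it is also concave in the variance.*

(iii) *For every symmetric distribution, $\gamma(iy)$ is the decreasing limit of the explicit ratios of determinants (14). This fixes $h_0$ and $y_{\max}$ exactly.*

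(iv) *For the box distribution and every $\Delta>0$,*

$$\frac{\Delta^2}{27+3\Delta^2}\le h_*\le h_0\le\frac{11\Delta^2}{288}\Big(1+\frac{\Delta^2}{24}\Big). \tag{3}$$

*For all sufficiently small and all sufficiently large $\Delta$, the minimum $h_*$ is attained only at $E=0$.*

The condition $\varphi\geq 0$ holds for the Gaussian, Laplace, triangular and symmetric stable laws, and for any difference of two independent copies of a random variable. It does not hold for the box.

**3.** In this section we express $\gamma(z)$ as a minimum and as a maximum. The pattern is that of the Dirichlet and Thomson principles for resistor networks [12], and the passage from a saddle point to a minimum resembles that of Cherkaev and Gibiansky [13]. Fourier transforms of the stationary law are a classical tool [14], and they were used for lower bounds on $\gamma$ in [15]. The Möbius invariance exploited below belongs to the representation theory of $SL(2,\mathbb R)$, for which see [16].

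By Lloyd's identity [17], $\gamma(E+iy)$ equals the exponent at the real energy $E$ for the potential $V+yC$, where $C$ is an independent standard Cauchy variable. This potential satisfies our assumptions. We may therefore argue at real $E$ and restore $y$ at the end through $\varphi\to\varphi e^{-yk}$, $k>0$.

Put $\langle x\rangle=\sqrt{1+x^2}$. We call a finite signed measure $\mu$ on the line *regular* if

$$\sup_{x'}\int\log\frac{\langle x\rangle\langle x'\rangle}{|x-x'|}\,d|\mu|(x)<\infty .$$

The kernel is nonnegative and invariant under inversion of both arguments. Hence the push-forward $J$ under $x\mapsto1/x$ preserves regularity. Taking $x'=0$ and $x'\to\infty$ shows that $\log|x|$ is integrable for a regular measure. Since $\langle x'\rangle\le\sqrt2\langle x\rangle\langle x-x'\rangle$, any measure with a bounded density and a logarithmic moment is regular.

Write $\hat\mu(k)=\int e^{ikx}d\mu$. For regular $\mu,\nu$ with $\nu(\mathbb R)=0$,

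$$(\mu,\nu):=\int_0^\infty{\rm Re}\,(\hat\mu\,\overline{\hat\nu})\,\frac{dk}k=-\iint\log|x-x'|\,d\mu(x)\,d\nu(x'). \tag{4}$$

To see this, integrate the identity

$$\int_0^\infty(e^{-\epsilon k}-e^{-Rk})\cos k(x-x')\,\frac{dk}k=\log\frac{|x-x'+iR|}{|x-x'+i\epsilon|}$$

against the two measures. With equal measures, $R=1$ and $\epsilon\to0$, it shows that $\int_1^\infty|\hat\mu|^2dk/k<\infty$ for every regular $\mu$. The logarithmic moment and $\nu(\mathbb R)=0$ give $\int_0^1|\hat\nu|\,dk/k<\infty$. So (4) converges absolutely, and it follows on letting $\epsilon\to0$ and $R\to\infty$.

Now let $m$ and $\nu$ be regular, with $Jm=m$ and $J\nu=-\nu$. Then $\nu(\mathbb R)=0$. Invert both variables in (4) and use $\log|1/x-1/x'|=\log|x-x'|-\log|x|-\log|x'|$. This gives

$$(m,\nu)=m(\mathbb R)\,\ell(\nu),\qquad \ell(\nu):=-\frac12\int\log|x|\,d\nu(x). \tag{5}$$

The pairing thus depends on $m$ only through its mass.

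The ratios $r_n=\psi_{n+1}/\psi_n$ and $w_n=\psi_{n-1}/\psi_n$ of the hermitean chain obey

$$r_n=E-V_n-w_n,\qquad w_{n+1}=1/r_n .$$

By Furstenberg's theory [18], this Markov chain has a unique stationary law, that law has no atoms, and $\gamma=\mathbb E\log(\langle r\rangle/\langle w\rangle)$. Let $a$ be the stationary law of $w$ and $b=Ja$ that of $r$. The density of $b$ is bounded by that of $V$. Hence $\log\langle w\rangle$, which has the law of $\log\langle1/r\rangle$, is integrable, and so is $\log\langle r\rangle$. It follows that $a$ and $b$ are regular and that

$$\gamma=\int\log|x|\,db=-\int\log|x|\,da. \tag{6}$$

With $A=\hat a$ and $B=\hat b$, the recursion reads

$$B=PA,\qquad PF:=p\,\overline F,\qquad p(k)=e^{ikz}\,\overline{\varphi(k)} .$$

At fixed $k>0$, regard $\mathbb C$ as a real plane with scalar product $F\cdot F'={\rm Re}\,(F\overline{F'})$. Then $P$ is symmetric, with eigenvalues $\pm|p|$, and $|p|<1$. Therefore

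$$K=\frac{1-P}{1+P}=\frac{(1-P)^2}{1-|p|^2}$$

is symmetric and positive. Its eigenvalues are $(1-|p|)/(1+|p|)$ and the inverse of this number.

Set $m_*=(a+b)/2$ and $\nu_*=(a-b)/2$, with transforms $M_*$ and $D_*$. Then $Jm_*=m_*$, $J\nu_*=-\nu_*$ and $D_*=KM_*$. By (6), $\ell(\nu_*)=\gamma/2$.

Let $m$ be any regular measure with $Jm=m$ and mass one, and let $\nu$ be any regular measure with $J\nu=-\nu$. We call these *trial measures* and write $M,D$ for their transforms. Pointwise in $k$,

$$M\cdot KM=(M-M_*)\cdot K(M-M_*)+2M\cdot D_*-M_*\cdot D_* ,$$

$$D\cdot K^{-1}D=(D-D_*)\cdot K^{-1}(D-D_*)+2M_*\cdot D-M_*\cdot D_* .$$

Integrate with $dk/k$. By (5), the last two terms give $\gamma/2$ in the first line and $2\ell(\nu)-\gamma/2$ in the second. The first terms on the right are nonnegative and vanish at $m_*$ and $\nu_*$. We conclude that, for every $z$ with $y\geq0$,

$$\gamma(z)=2\min_m\int_0^\infty\frac{|M-p\overline M|^2}{1-|p|^2}\,\frac{dk}k , \tag{7}$$

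$$\gamma(z)=\max_\nu\Big[\,4\ell(\nu)-2\int_0^\infty\frac{|D+p\overline D|^2}{1-|p|^2}\,\frac{dk}k\,\Big]. \tag{8}$$

The trial measures depend neither on the disorder nor on $z$, which enter only through $p$. This is what makes comparisons possible. At a given $h$, a trial value below $h$ in (7) proves that $z$ lies inside the spectral curve. A trial value above $h$ in (8) proves that it lies outside.

**4.** In this section we identify the approximation made in [2]. For independent $w,w'$ with regular laws $\alpha,\alpha'$, define the symmetric bilinear form

$$F(\alpha,\alpha')=\mathbb E\log|E-V-w-w'|-\mathbb E\log|1-ww'| .$$

If $\alpha'=a$, then $E-V-w'$ and $1/w'$ both have law $b$, so (6) gives $F(\alpha,a)=\gamma$ for every $\alpha$. Hence $F(\alpha,\alpha)-\gamma=F(\alpha-a,\alpha-a)$. The exact law $a$ is thus a stationary point of $F(\alpha,\alpha)$, with value $\gamma$.

Now restrict $\alpha$ to Cauchy laws, labelled by their pole $\zeta$ in the lower half-plane. Then

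$$F={\rm Re}\,\big[\,\mathbb E\log(z-V-2\zeta)-\log(1-\zeta^2)\,\big]. \tag{9}$$

Stationarity in $\zeta$ means $\mathbb E\,(z-2\zeta-V)^{-1}=G$, where $G=\zeta/(1-\zeta^2)$. Since $2\zeta=\sqrt{G^{-2}+4}-1/G$, for the box this becomes

$$z=\sqrt{G^{-2}+4}+\Delta\coth\Delta G-1/G .$$

This is the addition law of [2], which is known to coincide with the coherent potential approximation [19]. It is therefore the exact stationarity condition with the unknown law forced to be Cauchy. In (7) and (8) that restriction is removed, and every trial gives an error of known sign.

**5.** In this section we prove (iii) and the bounds (3). Let $V$ be symmetric and $z=iy$, so that $p=\varphi e^{-yk}$ is real. By uniqueness $a$ is even, so $A$, $M_*$ and $D_*$ are real. The integrand of (7) becomes $\kappa({\rm Re}\,M)^2+\kappa^{-1}({\rm Im}\,M)^2$, where

$$\kappa(k)=\frac{1-\varphi(k)e^{-yk}}{1+\varphi(k)e^{-yk}} . \tag{10}$$

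The even part of a trial measure is again a trial measure, with transform ${\rm Re}\,M$. Hence

$$\gamma(iy)=2\min_m\int_0^\infty\kappa\,|M|^2\,\frac{dk}k . \tag{11}$$

For the box at $y=0$ the weight is $\kappa=(\Delta k-\sin\Delta k)/(\Delta k+\sin\Delta k)$.

To obtain explicit trial measures, expand the centred Cauchy law of width $(1+s)/(1-s)$ as $\sum_n s^n\mu_n$. Each $\mu_n$ has a bounded density with respect to $\mu_0$, so it is regular. Inversion sends $s$ to $-s$, so $J\mu_n=(-1)^n\mu_n$. The generating function of the Laguerre polynomials gives the transforms

$$e_0=e^{-k},\qquad e_n=e^{-k}\big[L_n(2k)-L_{n-1}(2k)\big]=-\frac{2k}n\,e^{-k}L^{(1)}_{n-1}(2k). \tag{12}$$

The functions $\sqrt n\,e_n$, $n\ge1$, form an orthonormal basis of $L^2(dk/k)$. The mean of $\log|x|$ under a centred Cauchy law is the logarithm of its width, so $\ell(\mu_n)=-1/n$ for odd $n$.

The function $M_*-e_0$ lies in $L^2(dk/k)$, and by (5) it is orthogonal to all odd $e_n$. It is therefore a limit of combinations of $e_2,e_4,\dots$. The weight $\kappa$ is bounded, and a trial value in (11) exceeds the minimum by $2\int\kappa\,(M-M_*)^2dk/k$ when $M$ is real. So the minima over $M=e_0+c_1e_2+\dots+c_ne_{2n}$ decrease to $\gamma(iy)$. With

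$$g_{jl}=\int_0^\infty\kappa\,e_{2j}\,e_{2l}\,\frac{dk}k , \tag{13}$$

each minimum is a Schur complement, and

$$\gamma(iy)=2\lim_{n\to\infty}\frac{\det(g_{jl})_{0\le j,l\le n}}{\det(g_{jl})_{1\le j,l\le n}} . \tag{14}$$

This proves (iii).

For an explicit upper bound take $M=e_0-e_2/12=e^{-k}(1+k/6-k^2/6)$, for which

$$\int_0^\infty kM^2dk=\frac{11}{48},\qquad\int_0^\infty k^3M^2dk=\frac{55}{192}. \tag{15}$$

For the box put $u=\Delta^2k^2$ and $q=u/12+u^2/360$. We claim that $\kappa\le q$, that is, $(1+q)\varphi-(1-q)\ge0$. Since $\varphi\ge1-u/6+u^2/120-u^3/5040$, the left side is at least $u^3(60+12u-u^2)/1814400$, which is nonnegative for $u\le15$. For $u>15$ we have $\kappa\le(\sqrt u+1)/(\sqrt u-1)<1.7<q$. Inserting (15) in (11) gives the upper bound in (3).

For a lower bound take $\nu$ proportional to $\mu_3-\mu_1$. For this measure $D=4k^2(1-k/3)e^{-k}$ and $\ell=2/3$, while

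$$\int_0^\infty D^2\,\frac{dk}k=\frac43,\qquad\int_0^\infty D^2\,\frac{dk}{k^3}=2 .$$

Bound $K^{-1}$ by its larger eigenvalue in (8) and optimize the multiple. For any distribution and every real $E$, this gives

$$\gamma(E)\ge\frac89\Big[\int_0^\infty\frac{1+|\varphi|}{1-|\varphi|}\,D^2\,\frac{dk}k\Big]^{-1}. \tag{16}$$

For the box, the elementary inequality $1/\sin^2s\ge1/s^2+1/3$ yields

$$\varphi^2\le\frac1{1+u/3},\qquad\frac{1+|\varphi|}{1-|\varphi|}\le\frac{12}u+2 . \tag{17}$$

The lower bound in (3) follows.

As $\Delta\to0$ the two sides of (3) behave as $\Delta^2/27$ and $11\Delta^2/288$, about three percent apart. They enclose the asymptotic band-centre value $\Delta^2/26.26$ of [7,8]. The addition law gives $\Delta^2/24$ in our units, which lies outside this window.

**6.** In this section we prove (i) and (ii). Let $V$ be symmetric, and let $p=\varphi e^{-yk}$, $\kappa$, $A$ and $\nu_*$ refer to the point $iy$. We use $\nu_*$ as a trial measure in (8) at the point $E+iy$. Its transform $D_*=(1-p)A/2$ is real, and

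$$|1+pe^{ikE}|^2=(1+p)^2-2p(1-\cos kE).$$

The first term reproduces $\gamma(iy)$, and the second leaves

$$\gamma(E+iy)-\gamma(iy)\ \ge\ \int_0^\infty p\,\kappa\,A^2\,(1-\cos kE)\,\frac{dk}k . \tag{18}$$

The integral converges absolutely, because $p\kappa$ is bounded and $\int_1^\infty A^2dk/k<\infty$.

If $\varphi\ge0$, the integrand is nonnegative. Moreover $p\kappa A^2$ is continuous and strictly positive on some interval $[k_0/2,k_0]$, since $p$ and $A$ tend to one as $k\to0$. The integral of $1-\cos kE$ over this interval is at least a constant times $\min(E^2,1)$. This proves (i).

Two facts about the spectrum follow. For $h$ slightly above $h_*$, its whole complex part lies in $|{\rm Re}\,z|\le C\sqrt{h-h_*}$. For every $h>h_*$, the point $iy_{\max}$ is its unique highest point.

Next let $|\varphi_V|\le\varphi_W$, and let $\kappa_W$ be the weight (10) for $W$. At $z=E+iy$, the smaller eigenvalue of $K$ for the potential $V$ is at least $\kappa_W$. With $M_*$ the minimizer of (7) for $V$,

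$$\gamma_V(E+iy)\ge2\int_0^\infty\kappa_W|M_*|^2\,\frac{dk}k\ge\gamma_W(iy), \tag{19}$$

by (11). In particular, adding any independent site disorder to $W$ cannot lower the critical field.

Now let $\varphi$ be real and nonincreasing on $k>0$. It tends to zero, so it is nonnegative and (i) applies. For $\lambda'>\lambda$ we have $\varphi(\lambda'k)\le\varphi(\lambda k)$. The inequality is strict on open sets arbitrarily close to $k=0$, since otherwise $\varphi$ would equal one near the origin. There $M_*\ne0$, so the first inequality in (19), applied to $\lambda'V$ and $\lambda V$ at $z=0$, is strict. The critical field is thus strictly increasing in $\lambda$.

For Gaussian disorder of variance $\sigma^2$, the weight at $y=0$ is $\kappa=\tanh(\sigma^2k^2/4)$, which is concave in $\sigma^2$. By (11), $h_*$ is a minimum of concave functions of $\sigma^2$, and so is concave. This completes (ii).

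In the Gaussian case we may also use $\tanh x\le x$ in (11) and $\coth x\le1+1/x$ in (16). For every $\sigma$,

$$\frac{\sigma^2}{9+3\sigma^2/2}\le h_*\le\frac{11\sigma^2}{96}. \tag{20}$$

By concavity, $h_*/\sigma^2$ is nonincreasing. Its weak-disorder limit, the Kappus–Wegner constant [7–9], is therefore the sharp upper bound at all strengths.

**7.** In this section we complete the proof of (iv). For the box $\varphi$ changes sign, so further estimates are needed. Constants $C,c>0$ below are independent of $\Delta$ and $E$.

*Weak disorder.* We show that the range where $\varphi<0$ contributes little to (18) at $y=0$. Map the line to the circle by $x=\tan(\theta/2)$, and let $\|\mu\|$ be the $H^1$ norm of the density of $\mu$ with respect to $\theta$. The map $J$ is a reflection of the circle, so $\|a\|=\|b\|$. With $\tau_v$ the translation by $v$, the recursion at $E=0$ reads $b=\mathbb E\,\tau_Va$.

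These norms are finite. Indeed $b(x)\le1/2\Delta$ gives $a(x)\le1/(2\Delta x^2)$. Hence $b(x)=O(x^{-2})$, and $a$ is bounded. Then $b'(x)=[a(x+\Delta)-a(x-\Delta)]/2\Delta$ is bounded. So $a=Jb$ is Lipschitz on the circle near $x=\infty$, and therefore so is $b=\mathbb E\,\tau_Va$. Thus $b$ is Lipschitz on the whole circle.

The translations are diffeomorphisms of the circle that depend smoothly on $v$. After a change of variables, $\|\tau_va\|^2$ is the integral of a quadratic form in the density of $a$ and its derivative, with coefficients smooth in $(v,\theta)$. Since $\mathbb EV=0$, Taylor's formula gives $\mathbb E\|\tau_Va\|^2\le(1+C\Delta^2)\|a\|^2$ for $\Delta\le1$. For an independent copy $V'$ it follows that

$$\tfrac12\,\mathbb E\|\tau_Va-\tau_{V'}a\|^2=\mathbb E\|\tau_Va\|^2-\|b\|^2\le C\Delta^2\|a\|^2 . \tag{21}$$

The circle norm dominates the $H^1$ norm on the line, up to a constant. Conversely, $\|a\|$ is controlled by the $H^1$ norms of $a$ and $b$ on $[-1,1]$, and $|B|\le|A|$. Put $f=(1+k^2)A^2$. By Plancherel's theorem, $\|a\|^2\le C\int_0^\infty f\,dk$, and (21) gives

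$$\int_0^\infty(1-\varphi^2)f\,dk\le C_1\Delta^2\int_0^\infty f\,dk . \tag{22}$$

Let $k_1^2=12C_1$, and take $\Delta$ so small that $\Delta^2k_1^2\le3$. By (17), $1-\varphi^2\ge2C_1\Delta^2$ for $k\ge k_1$. Then (22) and $|A|\le1$ imply

$$\int_{k_1}^\infty f\,dk\le\int_0^{k_1}f\,dk\le C .$$

This has two consequences.

First, $\|a\|\le C$, so the density of $a$ on the circle is bounded uniformly in $\Delta$. Hence $A\ge1/2$ on an interval $[0,k_0]$ independent of $\Delta$. There $\varphi\kappa\ge c\Delta^2k^2$ for small $\Delta$. Since $\varphi\geq0$ up to $k=\pi/\Delta$, the range $k\le\pi/\Delta$ contributes at least $c\Delta^2\min(E^2,1)$ to (18).

Second, the right side of (22) is at most $C\Delta^2$. For $k>\pi/\Delta$ we have $|\varphi|\le1/\pi$, so

$$\int_{\pi/\Delta}^\infty kA^2\,dk\le\frac\Delta\pi\int_{\pi/\Delta}^\infty f\,dk\le C\Delta^3 .$$

In this range $|\varphi\kappa|\le1$ and $1-\cos kE\le2k^2\min(E^2,1)$. Altogether

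$$\gamma(E)-\gamma(0)\ge(c\Delta^2-C\Delta^3)\min(E^2,1),$$

which is positive for small $\Delta$ and every $E\ne0$.

*Strong disorder.* Near the centre we use the contour deformation of Constantinescu, Fröhlich and Spencer [20]. Let $G(z)=\int(z-\lambda)^{-1}d\mathcal N$ and $G_j(z)=\mathbb E\,(z-V)^{-j}$. For ${\rm Im}\,z>2$, $G$ is a sum over closed walks, with a factor $G_j$ for each site visited $j$ times. There are at most $2^n$ walks with $n$ steps.

Moving the $V$-integration to the lower semicircle of radius $\Delta$ continues $G_j$ to $|z|\le\Delta/2$, with $|G_j|\le(\pi/\Delta)^j$. For large $\Delta$ the walk expansion converges on this disc, and $G-G_1=O(\Delta^{-3})$ there. Cauchy's estimate and (2) then give

$$\gamma''(E)={\rm Re}\,G'(E)=\frac1{\Delta^2-E^2}+O(\Delta^{-4})>0,\qquad|E|\le\Delta/4 .$$

As $\gamma$ is even, $\gamma(E)>\gamma(0)$ for $0<|E|\le\Delta/4$.

For the remaining energies, (6) reads

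$$\gamma(E)=\log\Delta+\mathbb E\,U\big((E-w)/\Delta\big),\qquad U(x)=\tfrac12\int_{-1}^1\log|x-v|\,dv .$$

The derivative $U'=\frac12\log|(1+x)/(1-x)|$ is square integrable, so $U$ is uniformly Hölder continuous with exponent $1/2$. The bound $b\le1/2\Delta$ gives $\mathbb E|w|^{1/2}=\mathbb E|r|^{-1/2}\le2\Delta^{-1/2}$. Therefore, for all $E$,

$$|\gamma(E)-\log\Delta-U(E/\Delta)|\le C/\Delta . \tag{23}$$

The function $U$ is even and increasing in $|x|$, and $U(1/4)-U(0)\ge1/32$. So $\gamma(E)>\gamma(0)$ for $|E|\ge\Delta/4$ once $\Delta$ is large. This completes (iv).

The argument for (23) applies to any rescaled bounded density of compact support, with $U$ its logarithmic potential. For a symmetric density with two narrow peaks, $U$ is smallest near the peaks, and at strong disorder the transition starts there. Symmetry alone is therefore not enough for (i).

**8.** We have replaced the addition law for the Hatano–Nelson chain by the exact principles (7) and (8). They give the de-pinning field of the band centre and the height of the spectrum on the imaginary axis for every symmetric distribution, including the box of [2]. When $\varphi\ge0$, they show that the transition starts at the band centre at every disorder strength, and that additional independent disorder cannot lower the critical field.

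Two questions remain open. For the box we have proved $h_*=h_0$ only at weak and at strong disorder, with thresholds that we have not computed. We have also not shown that $\gamma$ is monotone in $|E|$, which would make the complex spectrum a single contour at every $h>h_*$.
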